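\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]
\newcommand{\oC}{\overrightarrow{C}}
\newcommand{\iC}{\overleftarrow{C}}

\begin{document}
\title{Edge-disjoint hamiltonian cycles and pancyclicity\\ in tough $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph is $2K_2$-free if no four of its vertices induce a pair of disjoint edges. Shan proved that toughness $3$ forces a hamiltonian cycle in such a graph, and Chen, Fan and Liu recently reached the optimal constant $3/2$. We determine the optimal constant for any number of hamiltonian cycles: every $(2k-1+\frac1{2k})$-tough $2K_2$-free graph with at least $2k+1$ vertices has $k$ edge-disjoint hamiltonian cycles. We also show that toughness $3/2$ makes a $2K_2$-free graph pancyclic, unless it is a balanced blow-up of the $5$-cycle.

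\emph{\textbf{Keywords}.} Toughness; Edge-disjoint hamiltonian cycles; Pancyclic graph; $2K_2$-free graph

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $\delta(G)$, $\alpha(G)$ and $c(G)$ for its minimum degree, independence number and number of components. The neighborhood and degree of a vertex $v$ are $N_G(v)$ and $d_G(v)$, and $N_G(S)$ is the set of vertices outside $S$ with a neighbor in $S$. We write $u\sim v$ when $u$ and $v$ are adjacent. A {\it $d$-factor\/} is a spanning $d$-regular subgraph, and a {\it linear forest\/} is a disjoint union of paths. An $n$-vertex graph is {\it pancyclic\/} if it has cycles of all lengths from $3$ to $n$. A {\it blow-up of $C_5$\/} is obtained from a $5$-cycle by replacing its vertices with nonempty independent sets and its edges with complete bipartite graphs. It is {\it balanced\/} if the five sets have the same size.

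Following Chv\'atal~\cite{chvatal}, we call $G$ {\it $t$-tough\/} if every set $S$ whose removal disconnects $G$ has at least $t\cdot c(G-S)$ vertices. Chv\'atal conjectured that some constant toughness forces a hamiltonian cycle. No constant below $9/4$ does so~\cite{bbv}, and a proof of the conjecture has recently been announced in~\cite{announce}.

The best constant is known for {\it $2K_2$-free\/} graphs, those in which any two disjoint edges are joined by a third edge. Broersma, Patel and Pyatkin~\cite{bpp} showed that toughness $25$ makes such a graph hamiltonian, provided it has at least three vertices. Shan~\cite{shan} lowered the constant to $3$, and Ota and Sanka~\cite{os} lowered it to $2$. In a recent preprint, Chen, Fan and Liu~\cite{cfl} obtained the optimal value $3/2$, which was known earlier for split graphs~\cite{klm}.

In this paper, we go further in two directions. First, we find the optimal toughness for any number of edge-disjoint hamiltonian cycles.

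\begin{THM}\label{main}
Let $k\ge 1$ be an integer, and let $G$ be a $\left(2k-1+\frac1{2k}\right)$-tough $2K_2$-free graph with at least $2k+1$ vertices. Then $G$ has $k$ edge-disjoint hamiltonian cycles.
\end{THM}

Second, we strengthen the conclusion at toughness $3/2$ itself.

\begin{THM}\label{pan}
Let $G$ be a $2K_2$-free graph with $n\ge 3$ vertices.
\begin{enumerate}
\item[$(1)$] If $G$ is hamiltonian and has a triangle, then $G$ is pancyclic.
\item[$(2)$] If $G$ is $3/2$-tough, then $G$ has cycles of all lengths from $4$ to $n$, and $G$ is pancyclic unless it is a balanced blow-up of $C_5$.
\end{enumerate}
\end{THM}

The case $k=1$ of Theorem~\ref{main} is the theorem of Chen, Fan and Liu, which we quote and do not reprove. It also supplies the hamiltonian cycle in Theorem~\ref{pan}(2). Our proofs of Theorem~\ref{main} for $k\ge2$ and of Theorem~\ref{pan}(1) do not depend on it. For comparison, Enomoto, Jackson, Katerinis and Saito~\cite{ejks} showed that in general graphs the toughness needed to force just a $2k$-factor is $2k$.

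The bound on the order in Theorem~\ref{main} is clearly necessary. The toughness is best possible for every $k$, even for split graphs and even if only a $2k$-factor is required. To see this, we extend Chv\'atal's example for $k=1$. Let $r=2k$ and $\ell\ge r$, and let $I$ be an independent set of $r\ell+1$ vertices. Take a clique partitioned into a set $U$ of size $\ell$ and sets $P_x$ of size $r-1$, one for each $x\in I$. Join each $x\in I$ to $P_x\cup U$. An $r$-factor would have an edge from each vertex of $I$ to $U$, which is impossible as $|I|>r|U|$. Now suppose that deleting $S$ leaves $c\ge 2$ components. Then $U\subseteq S$ and $c\le r\ell+1$, and at least $c-1$ components are single vertices of $I$. Hence
$$
\frac{|S|}{c}\ge \frac{\ell+(r-1)(c-1)}{c}\ge r-1+\frac{\ell-r+1}{r\ell+1},
$$
which tends to $r-1+\frac1r$ as $\ell\to\infty$.

\section{Proof of Theorem~\ref{main}}

We use four known results.

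\begin{LEM}[Chung et al.~\cite{cgtt}]\label{trianglefree}
A triangle-free $2K_2$-free graph is either bipartite, or a blow-up of $C_5$ together with a possibly empty set of isolated vertices.
\end{LEM}

In the second case, two nonadjacent classes and the isolated vertices form an independent set, and the five such sets cover each vertex at least twice. So the independence number is at least $2/5$ of the order, with equality only for a balanced blow-up without isolated vertices.

\begin{LEM}[Tutte~\cite{tutte}]\label{tutte}
Let $d$ be a positive even integer. If a graph $G$ has no $d$-factor, then there are disjoint sets $S,T\subseteq V(G)$ with
$$d|S|-d|T|+\sum_{v\in T}d_{G-S}(v)\le c(G-S-T)-2.$$
\end{LEM}

\begin{LEM}[Jackson~\cite{jackson}]\label{jackson}
A $d$-regular graph on $n$ vertices with $14\le n\le 2d+1$ has $\lfloor (3d-n+1)/6\rfloor$ edge-disjoint hamiltonian cycles.
\end{LEM}

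The {\it degree\/} of an edge $xy$ is $|N_G(\{x,y\})|$. Two edges are {\it remote\/} if they induce a $2K_2$. A cycle is {\it dominating\/} if the vertices outside it form an independent set.

\begin{LEM}[Veldman~\cite{veldman}]\label{veldman}
A $2$-connected graph on $n$ vertices has a dominating cycle if every three pairwise remote edges have degree sum at least $n-1$.
\end{LEM}

We will find the hamiltonian cycles one at a time. The next lemma sets edges aside in advance at the vertices of small degree. For $k=1$, Hall's theorem is applied in the same way in~\cite{cfl}.

\begin{LEM}\label{forests}
Let $r=2k$, and let $L$ be an independent set in a graph $G$ such that $|N_G(J)|\ge (r-1+\frac1r)|J|$ for all $J\subseteq L$. Then $G$ has edge-disjoint linear forests $F_1,\dots,F_k$ such that each of their edges has an end in $L$, and each vertex of $L$ has degree $2$ in every $F_i$.
\end{LEM}

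\begin{proof}
Let $q=r(r-1)+1$. Apply Hall's theorem to $q$ copies of each vertex of $L$ and $r$ copies of each vertex of $N_G(L)$. This gives nonnegative integer weights on the edges incident with $L$, with sum $q$ at each vertex of $L$ and sum at most $r$ at every other vertex. Choose such weights so that the bipartite graph $F$ of edges with positive weight has as few edges as possible. Then $F$ is a forest, since along a cycle we could alternately raise and lower the weights until one of them vanishes.

Vertices outside $L$ have degree at most $r$ in $F$. Vertices of $L$ have degree at least $r$, since each weight is at most $r$ and $q>r(r-1)$. Delete edges until each vertex of $L$ has degree exactly $r$. The resulting forest has a proper edge-coloring with $r$ colors, and all colors appear at each vertex of $L$. Grouping the colors in pairs gives $F_1,\dots,F_k$.
\end{proof}

Every cycle $C$ is given an orientation. We write $v^+$ and $v^-$ for the vertices following and preceding $v$ on $C$. The path from $u$ to $v$ along the orientation is $u\oC v$, and the path from $u$ to $v$ against it is $u\iC v$. For a set $Y$ of three vertices in a graph $\Gamma$, let
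$$
f_\Gamma(Y)=\sum_{v\in V(\Gamma)}\min\{2,|N_\Gamma(v)\cap Y|\}.
$$
The following lemma is a form of the insertible-vertex method of Zhang~\cite{zhang} and Ainouche~\cite{ainouche}, and its inequality is the one behind the hamiltonicity condition of Flandrin, Jung and Li~\cite{fjl}. We prove the version that we need.

\begin{LEM}\label{insert}
Let $C$ be a cycle in an $n$-vertex graph $\Gamma$. Let $z\notin V(C)$ have $d\ge 3$ neighbors, all on $C$, and suppose that no cycle of $\Gamma$ contains $V(C)\cup\{z\}$. Then $\Gamma$ has an independent set $X$ of size $d+1$ such that $f_\Gamma(Y)\le n-1$ for every $3$-subset $Y$ of $X$.
\end{LEM}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $Q$ be a path disjoint from a cycle $D$. Suppose each $u\in V(Q)$ is assigned an edge $e(u)$ of $D$ with both ends adjacent to $u$. Then some cycle on $V(D)\cup V(Q)$ contains all unassigned edges of $D$.
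\end{itemize}
Indeed, let $u$ be the first vertex of $Q$ and let $u'$ be the last with $e(u')=e(u)$. Insert the subpath from $u$ to $u'$ between the ends of $e(u)$, and repeat with the rest of $Q$.

Let $a_1,\dots,a_d$ be the neighbors of $z$ in their order on $C$, with indices modulo $d$. Let $S_i$ be the set of internal vertices of $a_i\oC a_{i+1}$. An {\it insertion edge\/} of $u\in S_i$ is an edge of $a_{i+1}\oC a_i$ with both ends adjacent to $u$. By $(*)$ applied to the cycle $za_{i+1}\oC a_iz$, some vertex of $S_i$ has no insertion edge. Let $x_i$ be the first such vertex, and let $T_i=V(a_i^+\oC x_i)$.

For $u\in T_i$ and $v\in T_j$ with $i\ne j$, call $(u,v)$ {\it linked\/} if
\begin{itemize}
\item[(i)] $u\sim v$, or $u$ and $v$ have a common neighbor $o\notin V(C)$; or
\item[(ii)] $v\sim w$ and $u\sim w^+$ for some edge $ww^+$ of $u\oC a_j$.
\end{itemize}
We show that no pair is linked. Otherwise, choose a linked pair $(u,v)$ minimizing the total length of $a_i\oC u$ and $a_j\oC v$. Let $Q_1$ and $Q_2$ be the interiors of these two paths. Note that $o\neq z$ in (i). According to the type of link, let $D$ be the cycle
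$$
za_j\iC uv\oC a_iz,\qquad za_j\iC uov\oC a_iz,\qquad\mbox{or}\qquad za_j\iC w^+u\oC wv\oC a_iz.
$$
It contains all of $V(C)\cup\{z\}$ except $Q_1$ and $Q_2$. It also contains all edges of $C$ except those of $a_i\oC u$ and $a_j\oC v$, and possibly $ww^+$.

Each $u'\in V(Q_1)$ has an insertion edge $e$. If $e$ lay on $a_j\oC v$, then $u'$ would be adjacent to a vertex of $a_j^+\oC v$. If $e=ww^+$, then $(u',v)$ would be linked. Both contradict minimality, so $e\in E(D)$. In the same way, each $v'\in V(Q_2)$ has an insertion edge in $D$. Moreover, $u'$ and $v'$ have no common insertion edge, since it would lie on $u'\oC a_j$ or $v'\oC a_i$ and so link $(u',v')$ or $(v',u')$. Applying $(*)$ to $Q_1$ and then to $Q_2$ gives a cycle containing $V(C)\cup\{z\}$, a contradiction.

It follows that $X=\{z,x_1,\dots,x_d\}$ is independent. With $T=T_1\cup\dots\cup T_d$, we also have the following.
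\begin{itemize}
\item[(a)] A vertex of $T_i$ has no neighbor in $X-\{x_i\}$, and a vertex outside $C$ has at most one neighbor in $X$.
\item[(b)] Let $w,w^+\in V(C)-T$, and order $x_1,\dots,x_d$ as they are met along $C$ starting from $w$. Then $w\not\sim z$. If $w\sim x_j$ and $w^+\sim x_i$, then either $x_i$ comes strictly before $x_j$, or $i=j$ and $x_j$ comes last.
\end{itemize}
To check (b), note first that $w\sim z$ would give $w^+\in T$. If $x_j$ comes strictly before $x_i$, then $ww^+$ lies on $x_i\oC a_j$, so $(x_i,x_j)$ is linked. If $i=j$, then $ww^+$ lies on $x_j\oC a_{j+1}$ because $x_j$ has no insertion edge, so $x_j$ comes last.

Fix a $3$-subset $Y$ of $X$. Call a vertex {\it empty\/} if it has no neighbor in $Y$, and {\it double\/} if it has at least two. All vertices of $X$ are empty, and all double vertices lie in $V(C)-T$ by (a). We claim that $w\oC w'$ contains an empty vertex whenever $w$ and $w'$ are distinct double vertices.

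Suppose not. Then $w\oC w'$ avoids $T$, since it cannot pass through $T_i$ without meeting $x_i$. Write $Y=\{y_1,y_2,y_3\}$, listing $z$ first if $z\in Y$, and listing the other vertices as they are met from $w$. This order is the same from every vertex of $w\oC w'$. By (b), if a vertex $v\ne w'$ of this path is adjacent to $y_p$ with $p\le 2$, then $v^+$ is adjacent to no $y_q$ with $q\ge p$. As $w$ is adjacent to $y_1$ or $y_2$, the only neighbor of $w^+$ in $Y$ is $y_1$. Thus $w^+\ne w'$ and $w^{++}$ is empty, a contradiction.

So $C$ has at least as many empty vertices as double ones. Since $z$ is a further empty vertex, $f_\Gamma(Y)\le n-1$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
By~\cite{cfl}, we may assume that $k\ge 2$. Put
$$r=2k,\qquad t=r-1+\tfrac1r,\qquad n=|V(G)|,\qquad \alpha=\alpha(G).$$
Walecki's classical construction gives $\lfloor (n-1)/2\rfloor\ge k$ edge-disjoint hamiltonian cycles in $K_n$, so we may assume that $\alpha\ge 2$. For an edge $e=xy$, let $I_e=V(G)-(N_G(x)\cup N_G(y))$. As $G$ is $2K_2$-free, $I_e\cup\{x\}$ is independent. Hence
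$$
\beta:=1+\max_{e\in E(G)}|I_e|\le\alpha.
$$

\begin{CLA}\label{basic}
We have $\delta(G)\ge 2r-1$, $n\ge \alpha r+1$ and $n\ge\beta r+2$. Also, $|N_G(J)|\ge t|J|$ for every independent set $J$.
\end{CLA}

\begin{proof}
Every cutset has at least $2t>2r-2$ vertices, so $\delta(G)\ge 2r-1$. This gives the last assertion for $|J|=1$, and toughness gives it for $|J|\ge2$. In particular, $n\ge (t+1)\alpha>\alpha r$, which also settles the third inequality when $\beta=1$. If $\beta\ge 2$, take an edge $e=xy$ with $|I_e|=\beta-1$. The set $I_e\cup\{x,y\}$ induces $\beta$ components, so $n\ge t\beta+\beta+1>\beta r+1$.
\end{proof}

If $n\le 3r$, then $\alpha=2$. In that case the complement of $G$ has no triangle and no induced $4$-cycle, and therefore no cycle of length less than $5$.

\begin{CLA}\label{order}
We may assume that $n\ge 2r+3$ and $n\ge 3r-4$.
\end{CLA}

\begin{proof}
Deleting the edges of at most $k-1$ hamiltonian cycles leaves minimum degree at least $r+1$. So if $n\le 2r+2$, we can apply Dirac's theorem $k$ times.

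Suppose that $2r+3\le n\le 3r-5$, and let $d=2r-2$. Then $r\ge 8$, $14\le n<3d/2$ and $(3d-n+1)/6\ge k$. By Lemma~\ref{jackson}, it suffices to find a $d$-factor. Suppose there is none, and take $S$ and $T$ from Lemma~\ref{tutte}, with $s=|S|$ and $p=|T|$. Since $G$ is connected and $\alpha=2$, we have $s+p>0$ and
\begin{equation}\label{factor}
\sum_{v\in T}d_{G-S}(v)\le d(p-s).
\end{equation}
In particular, $p>0$. Each summand is at least $d+1-s$, so $p\le s(p-d)$. Thus $y=p-d$ is positive and $s\ge p/y$.

In the complement of $G[T]$, two vertices are joined by at most one path of length at most $2$. So the squares of its degrees sum to at most $p(p-1)$, and its average degree is at most $\sqrt{p-1}$. Dividing~\eqref{factor} by $p$ now gives $p-1-\sqrt{p-1}\le d-d/y$. Hence
$$
2\sqrt d\le y+\frac dy\le 1+\sqrt{p-1}<1+\sqrt{3d/2},
$$
which is false for $d\ge 2$.
\end{proof}

Define
$$
\mu=\alpha+2r-5\qquad\mbox{and}\qquad L=\{v\in V(G)\,|\, d_G(v)\le\mu\}.
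$$
The next claim follows the observation of Ota and Sanka~\cite{os} that the vertices of small degree in a $2K_2$-free graph are pairwise nonadjacent.

\begin{CLA}\label{low}
The set $L$ is independent, and $L=\emptyset$ if $\alpha\le 3$.
\end{CLA}

\begin{proof}
If $\alpha\le 3$, then $\mu\le 2r-2<\delta(G)$. Let $\alpha\ge4$. Claim~\ref{basic} gives $n-\beta\ge\alpha(r-1)+2$, both when $\beta=\alpha$ and when $\beta<\alpha$. So every edge $xy$ satisfies
$$
d_G(x)+d_G(y)\ge n-\beta+1\ge \alpha(r-1)+3=2\mu+1+(\alpha-4)(r-3)>2\mu.
$$
Thus $x$ and $y$ are not both in $L$.
\end{proof}

Apply Lemma~\ref{forests} to $L$ to obtain $F_1,\dots,F_k$. We replace these forests by hamiltonian cycles in turn. Let $1\le i\le k$, and suppose we have hamiltonian cycles $C_1,\dots,C_{i-1}$ such that $C_1,\dots,C_{i-1},F_i,\dots,F_k$ are edge-disjoint. Let $R$ be the spanning subgraph formed by the edges of all these graphs other than $F_i$, and let
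$$H=G-E(R).$$
It suffices to show that $H$ has a hamiltonian cycle, which we then take as $C_i$.

The graph $R$ has maximum degree at most $r-2$. If $\alpha\le3$, then $R$ is a union of $i-1$ edge-disjoint hamiltonian cycles, by Claim~\ref{low}. We have $F_i\subseteq H$ and $\delta(H)\ge r+1$. Also, every edge $xy$ of $H$ satisfies
\begin{equation}\label{edge}
|N_H(x)\cup N_H(y)|\ge n-(\alpha-1)-2(r-2)=n-\mu.
\end{equation}

\begin{CLA}\label{count}
The following hold in $G$.
\begin{enumerate}
\item[$(1)$] If $Y$ is the vertex set of a triangle and $W\subseteq V(G)$, then
$$\sum_{v\in W}\min\{2,|N_G(v)\cap Y|\}\ge 2|W|-3(\beta-1).$$
\item[$(2)$] Every $5$-cycle contains a $3$-set $Y$ with $f_G(Y)\ge \frac95n-3(\beta-1)$.
\end{enumerate}
\end{CLA}

\begin{proof}
Let $m(v)$ be the number of edges $e$ of the given cycle with $v\in I_e$. The sum of $m(v)$ over all vertices is at most $3(\beta-1)$ for a triangle, and at most $5(\beta-1)$ for a $5$-cycle. For a triangle we have $\min\{2,|N_G(v)\cap Y|\}\ge 2-m(v)$, which gives (1).

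For a $5$-cycle, let $g(v)$ be the sum of $\min\{2,|N_G(v)\cap Y|\}$ over the five sets $Y$ of three consecutive vertices. Each vertex of the cycle lies in three of these sets. If $m(v)=0$, then $v$ has three neighbors on the cycle that do not form one of the sets $Y$, so $g(v)\ge9$. If $m(v)=1$, then $v$ has at least two neighbors on the cycle, so $g(v)\ge 6$. If $m(v)=2$, then $v$ has at least one, so $g(v)\ge3$. Thus $g(v)\ge 9-3m(v)$ in all cases. Summing over $v$ and averaging over the five sets gives (2).
\end{proof}

\begin{CLA}\label{extend}
Let $C$ be a cycle with $V(C)\subseteq V(G)$, whose edges need not belong to $G$. If $z\in V(G)-(V(C)\cup L)$ and $N_H(z)\subseteq V(C)$, then $H\cup C$ has a cycle containing $V(C)\cup\{z\}$.
\end{CLA}

\begin{proof}
Suppose not, and let $X$ be given by Lemma~\ref{insert} for $\Gamma=H\cup C$. Then $G[X]\subseteq R$. Since $|X|=d_H(z)+1$ and $d_G(z)\ge\mu+1$, we have
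\begin{equation}\label{sizeX}
|X|\ge r+2\qquad\mbox{and}\qquad |X|\ge\alpha+r-1.
\end{equation}
Every $3$-subset $Y$ of $X$ satisfies
\begin{equation}\label{triple}
f_G(Y)\le f_H(Y)+\sum_{y\in Y}d_R(y)\le n-1+3(r-2).
\end{equation}

Suppose first that $G[X]$ has a triangle. Claim~\ref{count}(1) and~\eqref{triple} give $n\le 3(r+\beta-3)-1$. If $\beta\ge3$, then $3(r+\beta-3)\le\beta r$, contradicting Claim~\ref{basic}. So $\beta\le2$, and Claim~\ref{order} gives $n=3r-4$ and $r\ge8$. Thus $\alpha=2$ and $|X|\ge10$. As the Ramsey number $R(4,3)$ is $9$, the graph $G[X]$ has a clique $Y\cup\{v\}$ of size $4$. The three edges from $v$ to $Y$ lie in $R$, but deleting them lowers the term of $v$ in $f_G(Y)$ by only $2$. So the first inequality in~\eqref{triple} is strict for this $Y$. We get $n\le 3r-5$, a contradiction. Hence $G[X]$ is triangle-free.

Suppose next that $G[X]$ is not bipartite. By Lemma~\ref{trianglefree}, it has a $5$-cycle and $|X|\le 5\alpha/2$. If $\alpha\le3$, then~\eqref{sizeX} forces $r=4$. But then $R$ is edgeless or a single hamiltonian cycle, so it has no $5$-cycle. Hence $\alpha\ge 4$. Claim~\ref{count}(2) and~\eqref{triple} give
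$$
4n+5\le 15(r+\beta-3).
$$
If $\beta\le3$, this contradicts $n\ge 4r+1$. If $\beta\ge4$, it contradicts $n\ge\beta r+2$, because
$$
4(\beta r+2)+5-15(r+\beta-3)=(\beta-4)(4r-15)+r-2>0.
$$

So $G[X]$ is bipartite. As it is $2K_2$-free, the neighborhoods in $G[X]$ of the vertices on one side are nested. The largest of them meets every edge of $G[X]$ and has at most $r-2$ vertices. Thus $|X|\le\alpha+r-2$, contradicting~\eqref{sizeX}.
\end{proof}

We now show that $H$ is hamiltonian.

\medskip\noindent
{\bf Case 1:} $n\ge 2\mu+2$.

Form $H^*$ from $H$ by adding all missing edges within $V(G)-L$, and call the added edges {\it new}. Regard the vertices not covered by $F_i$ as trivial paths of $F_i$. All paths of $F_i$ have their ends outside $L$, so they can be joined into a hamiltonian cycle of $H^*$. Choose a hamiltonian cycle $v_1v_2\cdots v_nv_1$ of $H^*$ with the fewest new edges. Suppose for a contradiction that $v_nv_1$ is new, and let $P=v_1v_2\cdots v_n$.

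If $v_1v_2$ is also new, then $v_2\cdots v_nv_2$ is a cycle of $H^*$ with fewer new edges. Claim~\ref{extend} with $z=v_1$ then contradicts our choice. So $v_1v_2\in E(H)$, and likewise $v_{n-1}v_n\in E(H)$. By~\eqref{edge}, the two subsets
$$
\{j\,|\,v_{j+1}\in N_H(v_1)\cup N_H(v_2)\}\quad\mbox{and}\quad \{j\,|\,v_j\in N_H(v_{n-1})\cup N_H(v_n)\}
$$
of $\{1,\dots,n-1\}$ each have at least $n-\mu-1\ge n/2$ elements. Hence they have a common element $j$. Choose $p\in\{1,2\}$ and $q\in\{n-1,n\}$ with $v_pv_{j+1},v_qv_j\in E(H)$, and let
$$
C=\left\{
\begin{array}{ll}
v_jv_{j+1}\cdots v_qv_j, & \mbox{if $j\le2$;}\\
v_pv_{p+1}\cdots v_{j+1}v_p, & \mbox{if $j\ge n-2$;}\\
v_pv_{p+1}\cdots v_jv_qv_{q-1}\cdots v_{j+1}v_p, & \mbox{otherwise.}
\end{array}\right.
$$
This cycle of $H\cup P$ contains every vertex except possibly $v_1$ and $v_n$. These two vertices lie outside $L$ and are nonadjacent in $H$. So at most two applications of Claim~\ref{extend} give a hamiltonian cycle of $H\cup P$. It has fewer new edges than the chosen cycle, a contradiction.

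\medskip\noindent
{\bf Case 2:} $n\le 2\mu+1$.

Since $n\ge\alpha r+1=2\mu+3+(\alpha-4)(r-2)$, we have $\alpha\le3$. So $L=\emptyset$, $\mu\le 2r-2$ and $n\le 4r-3$, and $R$ is regular.

We first show that $H$ is $2$-connected. Otherwise, $V(G)$ has a partition into sets $A,B,Z$ with $|Z|\le1$ and $1\le|A|\le|B|$, such that $H$ has no edge between $A$ and $B$. The graph $H[A]$ has minimum degree at least $r+1-|Z|\ge r$ and fewer than $2r$ vertices, so it has a triangle $Y$. All edges of $G$ between $Y$ and $B$ lie in $R$. Claim~\ref{count}(1) with $W=B$ therefore gives
$$
n-1\le 2|B|\le 3(r+\beta-3).
$$
For $\beta=3$ this contradicts Claim~\ref{basic}, so $\beta\le2$. As $n\ge 3r-4=6k-4$, we obtain $|B|=3k-2$ and $|A|\ge 3k-3$. Also $n\le 3r$, so the complement of $G$ has no $4$-cycle. In this complement, each vertex of $A$ has at least $|B|-(r-2)=k$ neighbors in $B$. Hence
\begin{equation}\label{pairs}
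|A|\binom k2\le\binom{3k-2}{2}.
\end{equation}
This gives $k(k-1)\le 3k-2$, so $k\le3$. On the other hand, $2k+2-|Z|\le|A|\le 3k-2$. Thus $k=3$, $|Z|=1$ and $|A|=|B|=7$. Now equality holds in~\eqref{pairs}, so each vertex of $A$ has exactly $4=r-2$ edges of $R$ going to $B$. By symmetry, each vertex of $B$ has $r-2$ edges of $R$ going to $A$. The vertex of $Z$ is then isolated in $R$, contradicting the regularity of $R$. So $H$ is $2$-connected.

Every edge of $H$ has degree at least $\delta(H)-1\ge r$. By~\eqref{edge}, it also has degree at least $n-\mu-2\ge n-2r$. So any three edges have degree sum at least $r+r+(n-2r)=n$, and $H$ has a dominating cycle by Lemma~\ref{veldman}. Let $C$ be a longest one. A vertex outside $C$ would have all its $H$-neighbors on $C$, and Claim~\ref{extend} would give a longer dominating cycle. Hence $C$ is hamiltonian. This proves Theorem~\ref{main}.
\hfill$\blacksquare$

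\section{Proof of Theorem~\ref{pan}}

A chord of a cycle is a {\it $j$-chord\/} if its ends are joined by a path of length $j$ on the cycle.

\begin{LEM}\label{minusone}
Let $G$ be a hamiltonian $2K_2$-free graph with $n\ge6$ vertices. If $G$ has no cycle of length $n-1$, then $G$ is bipartite.
\end{LEM}

\begin{proof}
No hamiltonian cycle of $G$ has a $2$-chord. We first find one with a $3$-chord. Suppose that the hamiltonian cycle $v_1\cdots v_nv_1$ has none. For each $i$, the edges $v_iv_{i+1}$ and $v_{i+3}v_{i+4}$ then force $v_i\sim v_{i+4}$, with indices modulo $n$. So $n\ge7$, and $v_1v_2v_6v_5v_4v_3v_7\cdots v_nv_1$ is a hamiltonian cycle with the $3$-chord $v_1v_5$.

Let $C$ be a hamiltonian cycle with a $3$-chord $x^-y^+$, where $y=x^+$. Let $D$ be the cycle $x^-y^+\oC x^-$, which has length $n-2$. Put $A=N_G(x)\cap V(D)$ and $B=N_G(y)\cap V(D)$. As $G$ is $2K_2$-free, every edge of $D$ has an end in $A\cup B$. So if $u\in A\cup B$, then the next vertex $v$ of $A\cup B$ along $D$ is one or two steps from $u$.

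If it is one step away, then neither $A$ nor $B$ contains both $u$ and $v$, since otherwise $x$ or $y$ could be inserted into $D$. So one of $u,v$ is in $A-B$ and the other is in $B-A$. If it is two steps away, then we cannot have one of $u,v$ in $A$ and the other in $B$, since replacing the vertex between them by $x$ and $y$ would give a cycle of length $n-1$. So both are in $A-B$ or both are in $B-A$. Going around $D$, we see that $D$ is even, and that $A$ and $B$ lie in different classes of its bipartition. Hence $C$ has a proper $2$-coloring in which no edge of $G$ incident with $x$ or $y$ is monochromatic.

Suppose that $uv$ is a monochromatic edge of $G$. Then the edges $u^+u^{++}$ and $v^+v^{++}$ of $C$ are disjoint. If $u^+\sim v^{++}$, then $uv\iC u^+v^{++}\oC u$ is a cycle of length $n-1$. So $u^+\not\sim v^{++}$, and likewise $v^+\not\sim u^{++}$. Thus $u^+v^+$ or $u^{++}v^{++}$ is an edge, and it is again monochromatic. Repeating this step moves $u$ along $C$ by one or two places at a time. We eventually reach a monochromatic edge incident with $x$ or $y$, a contradiction. So $G$ is bipartite.
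\end{proof}

\begin{LEM}\label{lengths}
A nonbipartite hamiltonian $2K_2$-free graph $G$ with $n\ge6$ vertices has cycles of all lengths from $4$ to $n$.
\end{LEM}

\begin{proof}
We use induction on $n$. By Lemma~\ref{minusone}, $G-v$ is hamiltonian for some vertex $v$.

If $n=6$, it remains to find a $4$-cycle. Fix a hamiltonian cycle. We may assume that it has no $3$-chord. Its three pairs of opposite edges are then joined by three distinct $2$-chords. Two of these share an end, and they give a $4$-cycle.

Let $n\ge7$. If $G-v$ is nonbipartite, we are done by induction, so assume that it is bipartite. Any cycle of $G$ of length $\ell\ge6$ contains a path $u_1u_2u_3u_4u_5$ avoiding $v$. Some edge joins $u_1u_2$ to $u_4u_5$, and by parity it is $u_1u_4$ or $u_2u_5$. So $G$ has a cycle of length $\ell-2$. Starting from the lengths $n$ and $n-1$, we obtain all lengths down to $4$.
\end{proof}

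\noindent\textit{Proof of Theorem~\ref{pan}.}
For $n\ge6$, part (1) follows from Lemma~\ref{lengths}. It is trivial for $n\le4$. For $n=5$, a hamiltonian cycle must have a chord, which gives a $4$-cycle.

Now let $G$ be $3/2$-tough. We may assume that $G$ is not complete, so $\delta(G)\ge3$ and $\alpha(G)\le 2n/5$. By~\cite{cfl}, $G$ is hamiltonian. If $G$ has a triangle, it is pancyclic by (1). Otherwise, Lemma~\ref{trianglefree} and the remark after it show that $G$ is a balanced blow-up of $C_5$. Then $n\ge10$ because $\delta(G)\ge3$, and Lemma~\ref{lengths} gives cycles of all lengths from $4$ to $n$.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ainouche} A. Ainouche, An improvement of Fraisse's sufficient condition for hamiltonian graphs, {\it J. Graph Theory} 16 (1992), 529--543.

\bibitem{bbv} D. Bauer, H. J. Broersma and H. J. Veldman, Not every 2-tough graph is Hamiltonian, {\it Discrete Appl. Math.} 99 (2000), 317--321.

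\bibitem{bpp} H. Broersma, V. Patel and A. Pyatkin, On toughness and Hamiltonicity of $2K_2$-free graphs, {\it J. Graph Theory} 75 (2014), 244--255.

\bibitem{cfl} X. Chen, A. Fan and R. Liu, A proof of the Ota--Sanka conjecture on Hamilton cycles, preprint, arXiv:2612.05315, 2026.

\bibitem{cgtt} F. R. K. Chung, A. Gy\'arf\'as, Z. Tuza and W. T. Trotter, The maximum number of edges in $2K_2$-free graphs of bounded degree, {\it Discrete Math.} 81 (1990), 129--135.

\bibitem{chvatal} V. Chv\'atal, Tough graphs and Hamiltonian circuits, {\it Discrete Math.} 5 (1973), 215--228.

\bibitem{ejks} H. Enomoto, B. Jackson, P. Katerinis and A. Saito, Toughness and the existence of $k$-factors, {\it J. Graph Theory} 9 (1985), 87--95.

\bibitem{fjl} E. Flandrin, H. A. Jung and H. Li, Hamiltonism, degree sum and neighborhood intersections, {\it Discrete Math.} 90 (1991), 41--52.

\bibitem{jackson} B. Jackson, Edge-disjoint Hamilton cycles in regular graphs of large degree, {\it J. London Math. Soc.} (2) 19 (1979), 13--16.

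\bibitem{klm} D. Kratsch, J. Lehel and H. M\"uller, Toughness, Hamiltonicity and split graphs, {\it Discrete Math.} 150 (1996), 231--245.

\bibitem{os} K. Ota and M. Sanka, Hamiltonian cycles in 2-tough $2K_2$-free graphs, {\it J. Graph Theory} 101 (2022), 769--781.

\bibitem{shan} S. Shan, Hamiltonian cycles in 3-tough $2K_2$-free graphs, {\it J. Graph Theory} 94 (2020), 349--363.

\bibitem{tutte} W. T. Tutte, The factors of graphs, {\it Canad. J. Math.} 4 (1952), 314--328.

\bibitem{veldman} H. J. Veldman, Existence of dominating cycles and paths, {\it Discrete Math.} 43 (1983), 281--296.

\bibitem{zhang} C.-Q. Zhang, Hamilton cycles in claw-free graphs, {\it J. Graph Theory} 12 (1988), 209--216.

\bibitem{announce} A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466, 2026.

\end{thebibliography}

\end{document}
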